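\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\title{Hamiltonian moment closures beyond the Euler equations are exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moments of a collisionless gas or plasma form an infinite noncanonical Hamiltonian system. A fluid model keeps finitely many of them and supplies the others by a closure relation. The Hamiltonian closure problem asks which closure relations preserve the Jacobi identity of the moment bracket.
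We answer this question in every dimension and at every order. If a model retains the full pressure tensor in two or more dimensions, or the heat flux in one dimension, then the Jacobi identity forces it to be exact: there is a unique Poisson map from the model to the whole kinetic hierarchy that extends its moments. The closure may be nonlocal, may depend on gradients, and may involve additional fields. The proof rests on a presentation of the kinetic Lie algebra by relations of low degree.
In two or more dimensions it follows that no such translation-invariant model with finitely many fields has a linearly stable homogeneous equilibrium of nonzero density for the ideal-gas Hamiltonian. No such local closure is strongly hyperbolic, and no such local closure of a rotation-invariant set of moments reproduces the fluxes of a Maxwellian. In one dimension we list all local Hamiltonian closures with four or more moments, on an open dense set of states. They are waterbags over Frobenius algebras, and the strongly hyperbolic ones are the ordinary waterbags. The compressible Euler equations are a Hamiltonian closure that is not exact, so the threshold is sharp.
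\end{abstract}

\section{Introduction}\label{sec:intro}

A collisionless gas or plasma can be described by a \emph{distribution function} $f(q,p,t)$ of position and momentum, which obeys
\begin{align}\label{vlasov}
\frac{\partial f}{\partial t}+p\cdot\frac{\partial f}{\partial q}-\frac{\partial\varphi}{\partial q}\cdot\frac{\partial f}{\partial p}=0 .
\end{align}
The potential $\varphi$ is zero for an ideal gas and is determined by the density for the Vlasov--Poisson system. A \emph{fluid model} works instead with finitely many \emph{moments} $\int d^np\ \phi(p)f$, such as the density, momentum, pressure tensor and heat flux. The flux of each moment is a moment of one order higher, so a fluid model needs a \emph{closure relation}.

Equation (\ref{vlasov}) is a noncanonical Hamiltonian system with Poisson bracket
\begin{align}\label{KT}
\{F,G\}_{KT}=\int d^nq\,d^np\ f\left\{\frac{\delta F}{\delta f},\frac{\delta G}{\delta f}\right\},
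\end{align}
and this bracket passes to the infinite hierarchy of moments \cite{KM,Gibbons,GHT}. There are two established ways to pass it on to a fluid model \cite{Burby}. An \emph{exact reduction} uses a special family of distributions that the kinetic dynamics preserves, such as waterbags or cold beams. A \emph{Jacobi closure} makes no assumption on the shape of $f$: one substitutes an unknown closure relation into (\ref{KT}) and solves the Jacobi identity for it \cite{PCMT14,PCMT15,CS}. The second method appears to be much more flexible. It produces the compressible Euler equations, which are not an exact reduction, and whose bracket Chong \cite{Chong} derived from (\ref{KT}) by a Poisson map involving the entropy density. However, the Jacobi identity is an overdetermined system of nonlinear partial differential equations. It has been solved directly only in one dimension, completely for three moments and in part for four. Oufar and Chandre \cite{OC} describe finding its solutions as the central question of the subject.

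In this paper we show that, beyond the Euler equations, the two methods are the same. Suppose that the Poisson brackets among the moments of order at most two have their kinetic form, or those of order at most three if $n=1$. We prove in section \textbf{\ref{sec:main}} that the model then has a Poisson map to the whole hierarchy, so that its solutions are exact solutions of all the moment equations (Theorem \ref{thm:main} and Corollary \ref{cor:exact}). The argument is purely Lie-algebraic. It therefore applies to nonlocal closures, and to models with extra variables such as the generalised entropies of \cite{Chong}.

Exactness is very restrictive. In section \textbf{\ref{subsec:unstable}} we show that, for $n\geq2$, every homogeneous equilibrium of such a model with finitely many fields is a finite sum of Dirac masses and their derivatives. If its density is nonzero, it is linearly unstable for the ideal-gas Hamiltonian at every nonzero wavevector (Theorem \ref{thm:unstable}). There is thus no hierarchy of stable fluid models that inherits both the bracket and the energy of kinetic theory and continues past the Euler equations.

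In section \textbf{\ref{sec:local}} we turn to local closures, where the Jacobi identity becomes a statement about ideals of polynomials. In one dimension we solve it for any number of moments from four upwards (Theorem \ref{thm:1d}). This shows that the polynomial structure which \cite{OC} found in the known examples is present in all of them. In higher dimensions we show that the ten-moment system has no local Hamiltonian closure, and that no local Hamiltonian closure of the $13$-moment, $20$-moment or higher systems agrees with a Maxwellian. We also determine, in every dimension, the closures that are positive and contain no reference density.

\section{Moments and the kinetic Lie algebra}\label{sec:maths}

In this section we fix notation. Positions lie in $\T^n=(\R/2\pi\Z)^n$, with $d^nq$ normalised to have total mass one. We write $e_k=\exp(\ii k\cdot q)$ for $k\in\Z^n$, and complexify vector spaces without comment when we use Fourier modes.

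\subsection{Basic definitions}

Let $\Pol=\R[p_1,\ldots,p_n]$. Let $S_d$ be the homogeneous polynomials of degree $d$, and $\Pol_N$ the polynomials of degree at most $N$. We write $\partial_i=\partial/\partial p_i$ and $\partial_k=\sum_ik_i\partial_i$ for a vector $k$.

Let $\g$ be the Lie algebra of functions $a(q,p)$ that are trigonometric polynomials in $q$ and polynomials in $p$, with the canonical bracket $\{a,b\}=\partial_qa\cdot\partial_pb-\partial_pa\cdot\partial_qb$. If $\g_d$ is the part of degree $d$ in $p$, then $\{\g_i,\g_j\}\subset\g_{i+j-1}$. For $\phi\in\Pol$ put $\phi_k=-\ii\phi e_k$. Then
\begin{align}\label{bracket}
\{\phi_k,\psi_l\}=(\phi\,\partial_k\psi-\psi\,\partial_l\phi)_{k+l}.
\end{align}
An element of the algebraic dual $\g^*$ is a list of the Fourier coefficients of moments of all orders. We do not require it to come from a positive function $f$. The bracket (\ref{KT}) is the Lie--Poisson bracket on $\g^*$, defined on smooth functions of finitely many of these coefficients.

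\subsection{Moment spaces}

A \emph{moment space} is a finite-dimensional subspace $V\subset\Pol$ that is spanned by homogeneous polynomials and is preserved by the $\partial_i$. The latter condition is Galilean invariance. The Euler equations use $V_E=\mathrm{span}(1,p_i,|p|^2)$. We say that $V$ is \emph{beyond Euler} if
\begin{align}\label{beyond}
V\supset\Pol_2\quad(n\geq2),\qquad\qquad V\supset\Pol_3\quad(n=1).
\end{align}
Every rotation-invariant moment space that strictly contains $V_E$ is beyond Euler. For $n=1$ this is clear. For $n\geq2$, such a space contains a harmonic polynomial of degree $\ell$ times $|p|^{2j}$, with $\ell+j\geq2$. Differentiating and rotating then gives the harmonic polynomials of degree two. In particular, (\ref{beyond}) covers the systems of Grad \cite{Grad} and Levermore \cite{Levermore} with $10,13,14,20,26,35,\ldots$ moments.

Let $\g_V\subset\g$ consist of the functions with $a(q,\cdot)\in V$, and put
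\begin{align}
\hat\g_V=\g_V+\{\g_V,\g_V\}.
\end{align}
Here $\g_V$ labels the retained moments, and $\hat\g_V$ includes those that the closure must supply. We will often use the identities
\begin{align}\label{generate}
\{\phi_K,\psi_0\}-\{\phi_{K-l},\psi_l\}=(\partial_l(\phi\psi))_K,\qquad
d(n+d)\,w=\sum_{i,j}\partial_i(p_ip_j\,\partial_jw)\quad(w\in S_d).
\end{align}
They show that, for $d\geq3$,
\begin{align}\label{generate2}
\g_d=\{\g_{d-1},\g_2\},\qquad \g_V\cap\g_d\subset\{\g_V\cap\g_{d-1},\g_2\}.
\end{align}
Similarly, $(n+d)w=\sum_i\partial_i(p_iw)$ shows that $\hat\g_V$ contains all the fluxes $(p_i\phi)_K$, $\phi\in V$, when $V\supset\Pol_2$. For $V=\Pol_N$ it consists of all functions of degree at most $2N-1$.

\section{Hamiltonian moment models and closures}\label{sec:models}

\subsection{Hamiltonian moment models}

Let $\M$ be a Poisson manifold, possibly infinite-dimensional, with Poisson algebra of functionals $\mathcal F(\M)$. A \emph{Hamiltonian moment model} for $V$ on $\M$ is a linear map $\Phi:\hat\g_V\to\mathcal F(\M)$ such that
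\begin{align}\label{model}
\{\Phi(a),\Phi(b)\}_\M=\Phi(\{a,b\})\qquad\text{for all }a,b\in\g_V .
\end{align}
The functional $\Phi(a)$ is the value that the model assigns to $\int d^nq\,d^np\ af$. Condition (\ref{model}) says that the brackets among the \emph{retained} moments have their kinetic form. It imposes nothing on brackets that involve the other moments.

Jacobi closures are the main example. Let $\M$ be an open set of fields $u:\T^n\to V^*$. A \emph{closure} is any rule $\sigma$ that extends $u$ to a set of moments of all orders. It defines the bracket
\begin{align}\label{closurebracket}
\{F,G\}[u]=\left\langle\sigma[u],\left\{\frac{\delta F}{\delta u},\frac{\delta G}{\delta u}\right\}\right\rangle ,
\end{align}
as in \cite{PCMT15,OC} and \cite[section 3.2]{Chong}. We call the closure \emph{Hamiltonian} if (\ref{closurebracket}) satisfies the Jacobi identity on a class of functionals that contains the linear ones and is closed under the bracket. In that case $\Phi(a)=\langle\sigma[\cdot],a\rangle$ satisfies (\ref{model}).

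\subsection{Earlier work on Hamiltonian closures}\label{subsec:earlier}

In one dimension, Perin, Chandre, Morrison and Tassi found all Hamiltonian closures with three moments, which depend on an arbitrary function of one variable \cite{PCMT14}, and those with four moments that contain no dimensional parameter \cite{PCMT15}. They constructed waterbag closures of every order and asked how general the resulting brackets are \cite{PCMTwb}. Chandre and Shadwick \cite{CS} obtained another four-moment family by solving the Jacobi identity. Oufar and Chandre \cite{OC} showed that a nondegenerate Hamiltonian closure is generated by one function of its flat coordinates, and checked that this function is a cubic polynomial in all known cases. For a different bracket, that of drift kinetics, the three-moment Hamiltonian closures were identified with waterbags in \cite{PCT}. This is the closest precedent for our main result.

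In higher dimensions, particular ten-moment brackets are known to violate the Jacobi identity \cite{GC,Grmela}. Burby \cite{Burby} constructed exact reductions of every order from derivatives of a Dirac mass. Exact reductions in one dimension have a large literature through the Benney chain. This includes the waterbag and rational families that appear in Theorem \ref{thm:1d}, and their Hamiltonian structures \cite{GT,GLR,Pavlov}. In those works exactness is assumed, whereas we deduce it.

Our proof uses the classical link between relations in a graded Lie algebra and its second homology. Defining relations for Hamiltonian vector fields that are polynomial in all variables, graded by total degree, are studied in \cite{LP,EKR}. Here the grading is by the degree in $p$ alone and every graded piece is infinite-dimensional. We compute the cocycles directly.

\section{The Poisson map from a fluid model to kinetic theory}\label{sec:main}

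We first state the main result, in a form that needs nothing from the model except its Jacobi identity.

\begin{theorem}\label{thm:main}
Let $V$ be a moment space beyond Euler, and let $\mathfrak h$ be any real Lie algebra. Let $\Phi:\hat\g_V\to\mathfrak h$ be a linear map with $[\Phi a,\Phi b]=\Phi\{a,b\}$ for all $a,b\in\g_V$. Then $\Phi$ extends uniquely to a homomorphism of Lie algebras $\Psi:\g\to\mathfrak h$.
\end{theorem}

Taking $\mathfrak h=\mathcal F(\M)$ and $\langle\mathcal J(y),a\rangle=\Psi(a)(y)$ gives the following.

\begin{corollary}\label{cor:exact}
Every Hamiltonian moment model beyond Euler is exact: there is a unique Poisson map $\mathcal J:\M\to\g^*$ with $\langle\mathcal J,a\rangle=\Phi(a)$ for $a\in\hat\g_V$. In particular, if $y(t)$ evolves under the Hamiltonian $\Phi(h)$ with $h\in\g_V$, then
\begin{align}
\frac{d}{dt}\langle\mathcal J(y),a\rangle=\langle\mathcal J(y),\{a,h\}\rangle\qquad\text{for all }a\in\g .
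\end{align}
For $h=|p|^2/2+\varphi(q)$ this is the full moment hierarchy of (\ref{vlasov}).
\end{corollary}

\subsection{Vanishing of the obstructions}\label{subsec:cocycle}

We will construct $\Psi$ one degree at a time. The next lemma shows that no obstruction arises.

\begin{lemma}\label{lem:cocycle}
Let $s\geq5$ if $n\geq2$, and $s\geq6$ if $n=1$. Let $\Delta(a,b)$ be an antisymmetric bilinear map with values in a vector space, defined for $a,b$ of degrees at least two that sum to $s$. Suppose that
\begin{align}\label{cocycle}
\Delta(\{a,b\},c)+\Delta(\{b,c\},a)+\Delta(\{c,a\},b)=0
\end{align}
whenever $a,b,c$ have degrees at least two that sum to $s+1$. Then $\Delta(a,b)=\lambda(\{a,b\})$ for a linear map $\lambda$ on $\g_{s-1}$.
\end{lemma}

\begin{proof}
The claim is that $\Delta$ vanishes on the kernel of the bracket, so we may take $\Delta$ to be scalar-valued. We call a form $\lambda(\{a,b\})$ a \emph{coboundary}. Coboundaries satisfy (\ref{cocycle}), so we may subtract them from $\Delta$. Since (\ref{cocycle}) preserves the total wavevector, we fix $K\in\Z^n$ and consider only
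\[
\Delta_{k,l}(\phi,\psi)=\Delta(\phi_k,\psi_l),\qquad k+l=K .
\]
The case $n=1$ is treated in appendix \textbf{\ref{app}}, so let $n\geq2$. For $Q\in S_2$ and $\phi,\psi$ of degrees at least two that sum to $s-1$, the triple $(\phi_k,\psi_l,Q_0)$ gives
\begin{align}\label{move}
\Delta_{k,l}(\phi\,\partial_kQ,\psi)+\Delta_{k,l}(\phi,\psi\,\partial_lQ)=\Delta(\{\phi_k,\psi_l\},Q_0).
\end{align}
In steps 1 to 4 we subtract a coboundary so that $\Delta_{k,l}=0$ whenever $l\notin\R K$. Step 5 treats the remaining wavevectors.

\medskip\noindent\emph{Step 1: normalisation for $K\neq0$.}
For $Q,Q'\in S_2$ and $\chi\in S_{s-3}$, the triple $(Q_0,Q'_0,\chi_K)$ gives
\[
\Delta_{K,0}(\chi\,\partial_KQ',Q)=\Delta_{K,0}(\chi\,\partial_KQ,Q').
\]
The map $\partial_K:S_2\to S_1$ is onto. Hence $\Delta_{K,0}(\psi,Q)$ depends on $Q$ only through $\partial_KQ$, and is unchanged if we exchange $\partial_KQ$ with a linear factor of $\psi$. It is therefore a linear function of the product $\psi\,\partial_KQ$. As $\{\psi_K,Q_0\}=(\psi\,\partial_KQ)_K$, we can subtract a coboundary so that the right-hand side of (\ref{move}) is zero.

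\medskip\noindent\emph{Step 2: the form of $\Delta_{k,l}$ for independent $k,l$.}
Choose linear coordinates $x_1,\ldots,x_n$ on momentum space with $\partial_k=\partial/\partial x_1$ and $\partial_l=\partial/\partial x_2$. Taking $Q=x_1x_j$ and $Q=x_2x_j$ in (\ref{move}) gives
\begin{gather*}
\Delta_{k,l}(\phi x_j,\psi)=0\quad(j\neq2),\qquad \Delta_{k,l}(\phi,\psi x_j)=0\quad(j\neq1),\\
\Delta_{k,l}(\phi x_2,\psi)=-\Delta_{k,l}(\phi,\psi x_1).
\end{gather*}
Consider a pair of monomials of total degree $s\geq5$. One of them, say the first, has degree at least three. By the first relation, $\Delta_{k,l}$ vanishes on the pair unless this monomial is a power of $x_2$. In that case the third relation raises the degree of the second monomial to at least three, and the second relation gives zero unless it is a power of $x_1$. The third relation also shows that $(-1)^b\Delta_{k,l}(x_2^{s-b},x_1^b)$ is independent of $b$. Thus there is a number $\gamma_l$ such that, in all degrees,
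\begin{align}\label{gamma}
\Delta_{k,l}(\phi,\psi)=\gamma_l\,\phi(l)\,\psi(-k).
\end{align}

\medskip\noindent\emph{Step 3: the numbers $\gamma$ vanish.}
Let $K\neq0$ and $r\notin\R K$. Choose $k,l$ with $k+l+r=K$, neither of which lies in $\R K$ or $\R r$. This is possible because four lines do not cover $\Z^n$. Then (\ref{gamma}) applies to all three terms of (\ref{cocycle}) for the triple $(\phi_k,\psi_l,\chi_r)$, where $\phi,\psi\in S_2$ and $\chi\in S_{s-3}$. The first term is
\[
\gamma_r\,(\phi\,\partial_k\psi-\psi\,\partial_l\phi)(r)\,\chi(r-K),
\]
and the other two are multiples of $\phi(l+r)$ and $\psi(k+r)$. Choose $\phi$ with $\phi(l+r)=0$ and $\phi(r)=1$, and choose $\chi$ with $\chi(r-K)=1$. Let $\psi=xy$, where $x,y$ are linear forms with $x(r)=y(k+r)=0$ and $x(k)=y(r)=1$. The identity becomes $\gamma_r=0$.

\medskip\noindent\emph{Step 4: the case $K=0$.}
For $k\neq0$, the right-hand side of (\ref{move}) is now $\Delta_{0,0}(\partial_k(\phi\psi),Q)$, and the polynomials $\partial_k(\phi\psi)$ span $S_{s-2}$. The left-hand side is zero if $\partial_kQ=0$. As $k$ varies such $Q$ span $S_2$, because $n\geq2$. So the right-hand side always vanishes, and (\ref{move}) says that a linear factor can be moved from one argument of $\Delta_{k,-k}$ to the other. Since $s\geq5$, these moves connect any two factorisations of a monomial into factors of degree at least two. Hence
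\[
\Delta_{k,-k}(\phi,\psi)=\lambda_k(\phi\psi),\qquad\lambda_k\in S_s^*,\quad\lambda_{-k}=-\lambda_k .
\]
Let $k,l$ be independent and put $\nu=\lambda_{k+l}-\lambda_k-\lambda_l$. For the triple $(\phi_k,\psi_l,\chi_{-k-l})$, equation (\ref{cocycle}) rearranges to
\begin{align}\label{nu}
\nu\big(\chi(\phi\,\partial_k\psi-\psi\,\partial_l\phi)\big)=\lambda_k(\partial_l(\phi\psi\chi))-\lambda_l(\partial_k(\phi\psi\chi)).
\end{align}
Exchanging a linear factor $x$ of $\psi$ with a linear factor $y$ of $\chi$ does not change the right-hand side. Therefore $\nu$ kills all multiples of $x(k)y-y(k)x$, and so all multiples of linear forms that vanish at $k$. Exchanging factors of $\phi$ and $\chi$ gives the same for $l$. Together these linear forms span $S_1$, so $\nu=0$.

Put $\lambda_0=0$. Additivity for parallel wavevectors follows by adding a third, independent one, so $\lambda_k=\sum_ik_i\lambda^i$. Now (\ref{nu}) reads $\lambda^i\circ\partial_j=\lambda^j\circ\partial_i$. Represent a functional by the polynomial $\lambda^i(e^{z\cdot p})$ in $z$, so that composition with $\partial_j$ becomes multiplication by $z_j$. The relations $z_j\lambda^i=z_i\lambda^j$ imply that $\lambda^i=z_i\lambda$ for a single $\lambda\in S_{s-1}^*$. Thus $\Delta_{k,-k}(\phi,\psi)=\lambda(\partial_k(\phi\psi))$ for $k\neq0$. This is a coboundary, and we subtract it.

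\medskip\noindent\emph{Step 5: wavevectors in $\R K$.}
In either case, $\Delta$ now vanishes unless both wavevectors lie in $\R K$. One of its arguments has degree $d\geq3$; let $m\in\R K$ be its wavevector. By (\ref{generate}), the span of the brackets $\{\phi_{m-l},Q_l\}$ with $\phi\in S_{d-1}$, $Q\in S_2$ and $l\notin\R K$ contains $(\partial_{l-l'}(\phi Q))_m$ for all $l,l'\notin\R K$. It therefore contains $w_m$ for every $w\in S_d$. By (\ref{cocycle}), the value of $\Delta$ on such a bracket is a sum of values with $\phi_{m-l}$ or $Q_l$ as an argument, and these vanish. Hence $\Delta=0$.
\end{proof}

\subsection{Construction of the Poisson map}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from (\ref{generate2}). For existence we first work on $\g_+=\bigoplus_{d\geq2}\g_d$. Suppose that $\Psi$ is defined on $\g_2,\ldots,\g_{s-2}$, and that
\begin{align}\label{hom}
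[\Psi a,\Psi b]=\Psi\{a,b\}
\end{align}
for $a,b\in\g_+$ of total degree less than $s$. By (\ref{beyond}) we can start with $\Psi=\Phi$ and $s=5$ if $n\geq2$, or $s=6$ if $n=1$. Put $\Delta(a,b)=[\Psi a,\Psi b]$ in total degree $s$. Any two members of a triple in (\ref{cocycle}) have total degree less than $s$, so $\Delta(\{a,b\},c)=[[\Psi a,\Psi b],\Psi c]$. Thus (\ref{cocycle}) is the Jacobi identity in $\mathfrak h$. Lemma \ref{lem:cocycle} now defines $\Psi$ on $\g_{s-1}$ so that (\ref{hom}) holds in total degree $s$. By induction we obtain a homomorphism on $\g_+$.

Next put $\Psi=\Phi$ on $\g_0\oplus\g_1$, so that (\ref{hom}) holds when both degrees are at most two. For $a\in\g_1$ we prove (\ref{hom}) by induction on the degree $d\geq3$ of $b$. We may take $b=\{b',b''\}$ with $b'\in\g_{d-1}$ and $b''\in\g_2$. Then
\[
[\Psi a,\Psi b]=[\Psi\{a,b'\},\Psi b'']+[\Psi b',\Psi\{a,b''\}]=\Psi\{a,b\},
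\]
because all four arguments in the middle lie in $\g_+$. For $a\in\g_0$ the same calculation applies, since those arguments then lie in $\g_1\oplus\g_+$. So $\Psi$ is a homomorphism on $\g$.

Finally, $\Psi=\Phi$ on $\g_V$ by induction on the degree, using (\ref{generate2}). The two maps then agree on $\{\g_V,\g_V\}$ as well.
\end{proof}

\subsection{Instability in two or more dimensions}\label{subsec:unstable}

We regard a functional $L\in\Pol^*$ as a generalised function of $p$, by setting $(\phi L)(w)=L(\phi w)$ and $(\partial_iL)(w)=-L(\partial_iw)$. Its \emph{generating function} is the formal power series $\hat L(z)=L(e^{z\cdot p})$. On generating functions, $p_i$ acts as $\partial/\partial z_i$ and $\partial_i$ acts as $-z_i$.

\begin{lemma}\label{lem:atomic}
Let $n\geq2$, and let $L\in\Pol^*$ be such that each space $\Pol\,\partial_iL$ is finite-dimensional. Then
\begin{align}\label{atomic}
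\hat L(z)=\sum_a g_a(z)e^{v_a\cdot z}
\end{align}
for finitely many distinct $v_a\in\C^n$ and nonzero polynomials $g_a$. That is, $L$ is a finite sum of Dirac masses and their derivatives, at possibly complex points. If $L\neq0$ and $\xi\in\R^n\setminus\{0\}$, then multiplication by $\xi\cdot p$ on $\Pol\,\partial_\xi L$ has a Jordan block of size at least two, whose eigenvalue has non-negative imaginary part.
\end{lemma}

\begin{proof}
A power series whose derivatives span a finite-dimensional space has the form (\ref{atomic}), as one sees by splitting that space into joint generalised eigenspaces of the $\partial/\partial z_i$. This form is unique. So $z_i\hat L=\sum_ag_{ia}e^{v_a\cdot z}$ with $z_2g_{1a}=z_1g_{2a}$. Hence $z_1$ divides $g_{1a}$, which proves (\ref{atomic}).

The spectral projections are polynomials in $p$, so each term $(\xi\cdot z)g_ae^{v_a\cdot z}$ lies in $\Pol\,\partial_\xi L$. The operator $\xi\cdot(p-v_a)$ differentiates the polynomial factor along $\xi$. This action is nilpotent. It is not zero, because a nonzero multiple of $\xi\cdot z$ cannot be constant along $\xi$. Since $L$ is real, the $v_a$ are closed under conjugation, so one of them has $\mathrm{Im}\,\xi\cdot v_a\geq0$.
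\end{proof}

We say that a Hamiltonian moment model has \emph{finitely many fields} if $\M$ is open in $C^\infty(\T^n,\R^D)$ for some $D$, and each $F\in\mathcal F(\M)$ is smooth with a smooth Hamiltonian vector field $X_F$, so that $\{G,F\}=dG(X_F)$. It is \emph{translation-invariant} if translations of $\T^n$ act by Poisson automorphisms that commute with $\Phi$. Neither condition requires locality. The ideal-gas Hamiltonian is $H=\Phi(|p|^2/2)$. A \emph{homogeneous equilibrium} is a constant field $y_0$ with $X_H(y_0)=0$. The linearisation of $X_H$ at $y_0$ commutes with translations, so it acts on the $k$th Fourier coefficient by a $D\times D$ matrix $A_k$.

\begin{theorem}\label{thm:unstable}
Let $n\geq2$, and let $y_0$ be a homogeneous equilibrium of a translation-invariant Hamiltonian moment model beyond Euler with finitely many fields. Then $\mathcal J(y_0)$ is independent of $q$ and has the form (\ref{atomic}). If the density at $y_0$ is nonzero, then for every $k\neq0$ there is a $c_k>0$ such that
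\begin{align}
\|\exp(tA_k)\|\geq c_k\,t\qquad\text{for all }t\geq0 .
\end{align}
\end{theorem}

\begin{proof}
By its uniqueness, $\Psi$ commutes with translations. Hence $\Psi(we_k)(y_0)=0$ for $k\neq0$, and $\mathcal J(y_0)$ is given by some $L\in\Pol^*$. Likewise, the differential of $\Psi(\psi e_{-k})$ at $y_0$ depends only on the $k$th Fourier coefficient $\eta\in\C^D$ of the perturbation. Write its value as $(B_k\eta)(\psi)$. This defines a linear map $B_k$ from $\C^D$ to the complexification of $\Pol^*$.

Let $\eta$ be the $k$th Fourier coefficient of $X_{\Psi(\phi e_k)}(y_0)$, where $\phi$ is any polynomial. Since $\Psi$ is a homomorphism,
\[
(B_k\eta)(\psi)=\Psi(\{\psi e_{-k},\phi e_k\})(y_0)=-\ii L(\partial_k(\phi\psi))=\ii\,(\phi\,\partial_kL)(\psi).
\]
So $\Pol\,\partial_kL$ lies in the image of $B_k$ and has dimension at most $D$. Lemma \ref{lem:atomic} therefore applies to $L$.

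Linearising $\{\Psi(\psi e_{-k}),H\}=-\ii\Psi((k\cdot p)\psi e_{-k})$ at $y_0$ gives $B_kA_k=-\ii(k\cdot p)B_k$. If $L\neq0$, the lemma provides $w_1=B_k\eta$, $w_0\neq0$ and $\omega$ with
\[
(k\cdot p-\omega)w_1=w_0,\qquad(k\cdot p-\omega)w_0=0,\qquad\mathrm{Im}\,\omega\geq0 .
\]
Then $B_k\exp(tA_k)\eta=e^{-\ii\omega t}(w_1-\ii tw_0)$. As $w_0$ and $w_1$ are linearly independent, the bound follows.
\end{proof}

\section{Classification of local closures}\label{sec:local}

A \emph{local closure} is a family $L_u\in\Pol^*$ with $L_u|_V=u$, defined for $u$ in an open set $U\subset V^*$, such that each $L_u(w)$ is smooth in $u$. It acts pointwise, $\sigma[u](q)=L_{u(q)}$, and we consider (\ref{closurebracket}) on local functionals. Let $T_u\subset\Pol^*$ be the tangent space, consisting of the directional derivatives of $L$ at $u$. Restriction to $V$ is an isomorphism $T_u\to V^*$. Let $\Pi_uw\in V$ be the differential of $L_u(w)$ with respect to $u$. Then $T_u$ is the annihilator of $I_u=\ker\Pi_u$.

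We call the local closure \emph{exact} if
\begin{align}\label{exact}
p_iT_u\subset T_u\quad\text{and}\quad\partial_iL_u\in T_u\qquad\text{for all }i\text{ and }u .
\end{align}
The first condition says that $I_u$ is an ideal complementary to $V$. For any $b(q,p)$ that is smooth in $q$ and polynomial in $p$, (\ref{exact}) implies that
\[
\{b,L\}=\partial_qb\cdot\partial_pL-\partial_pb\cdot\partial_qL
\]
lies in $T_{u(q)}$ at every point. So if $L_{u(q,t)}$ satisfies (\ref{vlasov}) when tested against $V$, it does so when tested against every polynomial. This holds for any potential, including a self-consistent one.

\begin{prop}\label{prop:local}
A local closure beyond Euler is Hamiltonian if and only if it has the same bracket as an exact local closure.
\end{prop}

\begin{proof}
Write $\Phi(a)=\int d^nq\ L_u(a)$. For $b$ with values in $V$, integration by parts in (\ref{closurebracket}) gives
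\begin{align}\label{byparts}
\{F,\Phi(b)\}=\int d^nq\ \{b,L\}\left(\frac{\delta F}{\delta u}\right).
\end{align}
Since $\delta\Phi(a)/\delta u=\Pi_ua$, it follows that
\begin{align}\label{defect}
\Phi(\{a,b\})-\{\Phi(a),\Phi(b)\}=\int d^nq\ \{b,L\}(a-\Pi_ua)
\end{align}
for $a$ of any degree. If the closure is exact, the right-hand side is zero. The Jacobi identity for linear functionals then follows from that of the canonical bracket. This suffices, because the Jacobi expression depends only on the first functional derivatives of its arguments \cite[section 7.1]{Olver}.

Conversely, let the closure be Hamiltonian, and let $\Psi$ be the extension of $\Phi|_{\hat\g_V}$ given by Theorem \ref{thm:main}. We claim that
\begin{align}\label{ultralocal}
\Psi(we_K)=\int d^nq\ e_K\,\tilde L_u(w)
\end{align}
for a smooth function $\tilde L_u(w)$ of $u$ that does not depend on $K$. This holds in degrees at most two. Suppose it holds for $w\in S_d$, and let $\tilde w_u\in V$ be the differential of $\tilde L_u(w)$. For $Q\in S_2$, (\ref{byparts}) gives
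\[
\{\Psi(we_{K-l}),\Psi(Qe_l)\}=-\int d^nq\ e_K\Big(\ii L_u(\partial_l(Q\tilde w_u))+\sum_j\frac{\partial L_u}{\partial q^j}(\tilde w_u\,\partial_jQ)\Big).
\]
The sum over $j$ does not depend on $l$. Subtracting the case $l=0$ and using (\ref{generate}), we obtain (\ref{ultralocal}) for the polynomial $\partial_l(wQ)$, with density $L_u(\partial_l(Q\tilde w_u))$. These polynomials span $S_{d+1}$, so the claim follows by induction.

Evaluating (\ref{ultralocal}) on constant fields shows that $\tilde L_u$ is linear in $w$ and restricts to $u$ on $V$. It has the same bracket as $L$, since $\Psi=\Phi$ on $\hat\g_V$. Replace $L$ by $\tilde L$. The left-hand side of (\ref{defect}) now vanishes for all $a\in\g$ and $b\in\g_V$, so $\{b,L\}\in T_{u(q)}$ at every point. Taking $b$ to be a function of $q$ gives $\partial_iL_u\in T_u$. Taking $b=p_i^2/2$ gives $p_iT_u\subset T_u$, because the derivatives of the field $u$ at a point are arbitrary.
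\end{proof}

Closures with the same bracket have the same fluxes, and for $V=\Pol_N$ the same moments up to order $2N-1$. From now on we represent a Hamiltonian local closure by the exact one.

The closed ideal-gas equations are $\partial_tu(\phi)+\partial_q\cdot L_u(p\phi)=0$ for $\phi\in V$. Their flux Jacobian in the direction $\xi$ is multiplication by $\xi\cdot p$ on $T_u\simeq V^*$. Strong hyperbolicity requires this matrix to be diagonalisable over $\R$. Since $\Pol\,\partial_\xi L_u\subset T_u$, Lemma \ref{lem:atomic} gives the following.

\begin{corollary}\label{cor:hyp}
For $n\geq2$, a Hamiltonian local closure beyond Euler has the form (\ref{atomic}) at every state. Its flux Jacobian is not diagonalisable at any nonzero state, in any direction. In particular, it is nowhere strongly hyperbolic or symmetrisable at nonzero density.
\end{corollary}

\subsection{One dimension}\label{subsec:1d}

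In one dimension the moment spaces are the $\Pol_N$. Choose positive integers $m_a$ with $\sum_am_a=N+1$, and constants $h_a$ with $\sum_ah_a=0$. For distinct points $v_a$ and coefficients $c_{aj}$, define $L$ by
\begin{align}\label{bag}
L(W')=\sum_a\Big(h_aW(v_a)+\sum_{j=1}^{m_a-1}c_{aj}W^{(j)}(v_a)\Big),\qquad W\in\Pol .
\end{align}
We write $c_{a0}=h_a$ and require $c_{a,m_a-1}\neq0$. The data may be complex, provided that they are closed under conjugation. For real $v_a$, this is a step function that drops by $h_a$ at $v_a$, plus Dirac masses and their derivatives at the $v_a$. The $h_a$ are fixed, and the $N+1$ quantities $(v_a,c_{aj})$ with $j\geq1$ are the fields.

\begin{theorem}\label{thm:1d}
Let $n=1$ and $N\geq3$.
\begin{enumerate}
\item[(i)] Each family (\ref{bag}) locally defines a Hamiltonian closure for $\Pol_N$. Conversely, every Hamiltonian local closure coincides with one of these families near each point of an open dense subset of $U$.
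\item[(ii)] A Hamiltonian local closure is strongly hyperbolic at $u$ if and only if, near $u$, it is a waterbag: all the $m_a$ equal one and all the $v_a$ are real.
\item[(iii)] For each family (\ref{bag}) there is a commutative real algebra $\mathcal A$ of dimension $N+1$, with a linear form $\tau$ such that $\tau(1)=0$ and $\tau(xy)$ is nondegenerate, and there are local coordinates $x\in\mathcal A$ in which
\begin{align}\label{frobenius}
L(p^j)=\frac{\tau(x^{j+1})}{j+1},\qquad\{F,G\}=\int dq\ \tau\left(\frac{\delta G}{\delta x}\,\frac{\partial}{\partial q}\frac{\delta F}{\delta x}\right).
\end{align}
Here $\mathcal A$ is identified with its dual by $\tau(xy)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\chi=\prod_a(p-v_a)^{m_a}$. The annihilator $(\chi)^\perp$ of the ideal $(\chi)$ has as a basis the functionals $w\mapsto w^{(j)}(v_a)$ with $0\leq j<m_a$, and it restricts isomorphically to $\Pol_N^*$. The derivatives of (\ref{bag}) with respect to the $c_{aj}$ are the basis elements with $j<m_a-1$. Modulo these, the derivative with respect to $v_a$ is $c_{a,m_a-1}$ times the remaining one. Hence the fields are local coordinates on $\Pol_N^*$ exactly when all $c_{a,m_a-1}\neq0$, and then $T_u=(\chi)^\perp$. This space is preserved by $p$, and it contains $\partial_pL$ by (\ref{bag}). So the closure is exact, and therefore Hamiltonian.

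Conversely, for an exact closure the ideal $I_u$ is generated by the monic polynomial $\chi_u=p^{N+1}-\Pi_up^{N+1}$. The number of its distinct complex roots is bounded and lower semicontinuous, so it is locally constant on an open dense set. There the multiplicities $m_a$ are locally constant and the roots $v_a$ are smooth. Since $\partial_pL_u\in(\chi_u)^\perp$, formula (\ref{bag}) holds with smooth coefficients $h_a(u)$ and $c_{aj}(u)$. Taking $W=1$ gives $\sum_ah_a=0$.

It remains to show that the $h_a$ are constant. Fix $u$, and take $W$ with $W'\in(\chi_u)$. Differentiating (\ref{bag}) at $u$ with $W$ held fixed gives $0=\sum_aW(v_a)\,dh_a$. By Hermite interpolation the values $W(v_a)$ are arbitrary, so $dh_a=0$. Finally, $c_{a,m_a-1}\neq0$ because $T_u$ has dimension $N+1$.

(ii) The flux Jacobian is the transpose of multiplication by $p$ on $\Pol/(\chi_u)$, so its minimal polynomial is $\chi_u$. It is diagonalisable over $\R$ exactly when the roots are real and simple. Every such $u$ lies in the open set used in (i).

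(iii) Fix a state $u_0$ of the family. Let $\mathcal A=\Pol/(\chi_{u_0})$ and $\tau(W)=L_{u_0}(W')$. The form $\tau(xy)$ is nondegenerate because $c_{a,m_a-1}\neq0$. For $x\in\mathcal A$ near the class of $p$, define $L^x(W')=\tau(W(x))$. Write $x=\sum_a(v_a+\nu_a)\epsilon_a$, where the $\epsilon_a$ are the primitive idempotents over $\C$, the $v_a$ are scalars and the $\nu_a$ are nilpotent. Taylor's formula shows that $L^x$ has the form (\ref{bag}), with $c_{aj}=\tau(\nu_a^j\epsilon_a)/j!$ and with the same constants $h_a=\tau(\epsilon_a)$. The derivative of $L^x(\phi)$ in the direction $y$ is $\tau(\phi(x)y)$, so $x$ is a local coordinate by nondegeneracy. This proves the first formula in (\ref{frobenius}).

For the second, it suffices to take $F=\Phi(a)$ and $G=\Phi(b)$, whose derivatives are $a(q,x)$ and $b(q,x)$. Let $\Gamma$ be a $p$-antiderivative of $a_pb$, where subscripts now denote partial derivatives. Discarding the total derivative of $\tau(\Gamma(q,x))$, we find
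\[
\int dq\ \tau(a_qb+a_pb\,x_q)=\int dq\ \tau(a_qb-\Gamma_q)=\int dq\ L^x\big((a_qb)_p-(a_pb)_q\big)=\Phi(\{a,b\}).\qedhere
\]
\end{proof}

\begin{remark}
The multiplicities $(1,\ldots,1)$ give the waterbags of \cite{PCMTwb}. The multiplicities $(2,\ldots,2)$ with all $h_a=0$ give cold beams, and a single point gives Burby's ansatz \cite{Burby}. The closure of \cite{CS} with parameter $\kappa$ has multiplicities $(1,1,2)$: it is one bag of height $(12\kappa^3)^{-1/2}$ together with one cold beam.

Constant brackets over a Frobenius algebra are familiar from integrable systems \cite{SZ}. What (\ref{frobenius}) adds is that every Hamiltonian local closure has this form, on an open dense set. The $j$th moment is thus always a polynomial of degree $j+1$ in flat coordinates, and the energy density is always cubic, as \cite{OC} observed in the known examples.
\end{remark}

\subsection{Maxwellian states}

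Corollary \ref{cor:hyp} concerns the derivatives of the fluxes. At thermal equilibrium the values of the fluxes are already wrong.

\begin{prop}\label{prop:maxwell}
Let $n\geq2$, let $V$ be a rotation-invariant moment space beyond Euler, and let $j$ be the least integer with $p_1|p|^{2j}\notin V$. Suppose that a Hamiltonian local closure is defined at a state $u$ that is invariant under rotations about a velocity $v$. Then
\begin{align}\label{vanish}
L_u(|p-v|^{2j})=0 .
\end{align}
\end{prop}

\begin{proof}
We may take $v=0$. For an infinitesimal rotation $R=p_i\partial_l-p_l\partial_i$, the functional $RL_u$ lies in $T_u$ by (\ref{exact}) and vanishes on $V$, so it is zero. Thus $L_u$ is rotation-invariant. The finitely many points $v_a$ in (\ref{atomic}) are then fixed by the connected group $SO(n)$, so $\hat L_u=g(|z|^2)$ for a polynomial $g$.

Suppose that $\deg g\geq j$. The space $T_u$ contains $z_1g(|z|^2)$ and is preserved by the Laplacian in $z$, which sends $z_1|z|^{2m}$ to $2m(2m+n)z_1|z|^{2m-2}$. So $T_u$ contains $z_1|z|^{2j}$. This functional vanishes outside degree $2j+1$, and on every irreducible summand of $S_{2j+1}$ except $\mathrm{span}(p_i|p|^{2j})$. These summands are pairwise non-isomorphic and $V$ does not contain the exceptional one, so the functional vanishes on $V$. This contradicts $T_u\simeq V^*$. Hence $\deg g<j$, which gives (\ref{vanish}).
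\end{proof}

The moment in (\ref{vanish}) is a combination of retained moments and their fluxes, and it is positive for a Maxwellian. For $n=3$ and $13$ or $20$ moments we have $j=2$, so the fourth central moment at equilibrium is zero instead of $15\rho\theta^2$, where $\rho$ is the density and $\theta$ the temperature. If $|p|^{2j}\in V$, no Hamiltonian local closure is defined at a Maxwellian state at all. This is the case for $14$, $26$ and $35$ moments, and for $\Pol_N$ with $N$ even.

Both $\Pol_2$ and (\ref{exact}) are invariant under linear changes of $p$. So the ten-moment system, and its analogue in any dimension $n\geq2$, has no Hamiltonian local closure near any state with positive density and positive definite pressure tensor.

\subsection{Positive closures}

Let $V=\Pol_N$. We call a local closure \emph{positive} if $L_u(\phi^2)\geq0$ for all $\phi\in\Pol_{N-1}$. This holds whenever the moments in the bracket come from a non-negative measure. We call it \emph{extensive} if those moments are homogeneous of degree one in $u$, which means that it contains no reference density.

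\begin{prop}\label{prop:beams}
Let $n\geq1$ and $N\geq3$. A positive, extensive Hamiltonian local closure for $\Pol_N$ exists on some nonempty open set if and only if
\begin{align}
r=\frac1{n+1}\binom{N+n}{n}\ \text{is an integer}\quad\text{and}\quad(n,N)\notin\{(2,4),(4,3),(4,4)\}.
\end{align}
On an open dense subset of its domain, any such closure consists of $r$ cold beams, $L_u=\sum_{a=1}^r\rho_a\delta_{v_a}$, with $\rho_a>0$ and $v_a\in\R^n$.
\end{prop}

\begin{proof}
Exactness gives $\Pi_u(p_iw)=\Pi_u(p_i\Pi_uw)$ and $L_u(\partial_iw)=u(\partial_i\Pi_uw)$. The first identity extends the homogeneity of $\Pi_u$ from $\Pol_{N+1}$ to all degrees. The second then shows that every moment is homogeneous of degree one, so $L_u\in T_u$. Hence $\partial_i(\phi L_u)\in T_u$ for every polynomial $\phi$. If $\phi L_u$ vanishes on $\Pol_{N-1}$, then $\partial_i(\phi L_u)$ vanishes on $\Pol_N$ and is therefore zero, so $\phi L_u=0$.

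The form $L_u(\phi\psi)$ is nondegenerate on the finite-dimensional algebra $\Pol/\{\phi:\phi L_u=0\}$. We have just shown that the image of $\Pol_{N-1}$ has zero orthogonal complement, so it is the whole algebra. By positivity the form is positive definite. Multiplications by the $p_i$ are commuting self-adjoint operators, and diagonalising them writes $L_u$ as a sum of $r(u)$ positive Dirac masses at real points.

The space $T_u$ contains these masses and their first derivatives, so $(n+1)r(u)\leq\dim V$. The moments of fewer than $\dim V/(n+1)$ beams form a set of measure zero, and $r(u)$ is the rank of a matrix that depends continuously on $u$. So equality holds on an open dense set. There the values and first derivatives at the $r$ points form a basis of $\Pol_N^*$. Conversely, if they form a basis for some $r$ real points, then the beams locally define a closure that is positive, extensive and exact.

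The Alexander--Hirschowitz theorem \cite{AH} states that, for $N\geq3$, the values and first derivatives at $r$ general points of $\C^n$ span a subspace of $\Pol_N^*$ of dimension $\min((n+1)r,\dim\Pol_N)$, with exactly four exceptions: $(n,N,r)=(2,4,5)$, $(3,4,9)$, $(4,3,7)$ and $(4,4,14)$. Real points are Zariski dense, and the second exception has $(n+1)r\neq\dim\Pol_N$. The criterion follows.
\end{proof}

For example, a positive, extensive Hamiltonian closure of the $20$-moment system consists of five cold beams.

\subsection{Discussion}\label{subsec:discuss}

The threshold (\ref{beyond}) is sharp. Close the moments in $V_E$ with the local Maxwellian. Chong \cite{Chong} proved that the map from $f$ to its mass, momentum and entropy densities is a Poisson map to the Euler bracket. The same paper shows that the kinetic and thermodynamic energy densities differ by a term of second order at a local Maxwellian. The two energy densities therefore have the same derivative there, and so (\ref{closurebracket}) is the Euler bracket written in terms of mass, momentum and energy. This closure is Hamiltonian.

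It does not extend to a homomorphism on $\g$. For $n\geq2$, the proof of Theorem \ref{thm:unstable} would otherwise make a uniform gas unstable. For $n=1$, the proofs of Proposition \ref{prop:local} and Theorem \ref{thm:1d} would make it a waterbag with fixed heights, whose contours are the characteristic speeds $v$ and $v\pm\sqrt{3\theta}$. The density would then be a function of the temperature.

Our results concern models in which the retained moments satisfy the kinetic bracket relations (\ref{model}). They do not exclude a Hamiltonian structure of a different form, such as the Reynolds-stress bracket discussed in \cite{Grmela}. Theorem \ref{thm:unstable} also uses the ideal-gas Hamiltonian, so it does not cover models in which the Hamiltonian is adjusted, as proposed in \cite{Burby}. For $n\geq2$ we have characterised the Hamiltonian local closures by (\ref{exact}) and shown that they have the form (\ref{atomic}), but we have listed them only under the hypotheses of Proposition \ref{prop:beams}.

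\section{Conclusion}

The brackets among mass, momentum and stress determine the whole kinetic Lie algebra when $n\geq2$. When $n=1$, the heat flux is also needed. A fluid model that reproduces these brackets and satisfies the Jacobi identity is therefore an exact reduction of the moment hierarchy, however its closure is constructed (section \textbf{\ref{sec:main}}).

In one dimension this leaves, among local closures, the generalised waterbags (section \textbf{\ref{subsec:1d}}). In higher dimensions it leaves only models whose homogeneous equilibria are singular distributions, and are unstable for the ideal-gas Hamiltonian (section \textbf{\ref{subsec:unstable}}). A stable Hamiltonian model of an ideal gas with finitely many fields that resolves the pressure tensor must give up either the kinetic bracket or the kinetic energy. The Euler equations keep both.

\begin{appendices}

\section{Proof of Lemma \ref{lem:cocycle} in one dimension}\label{app}

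\begin{proof}
Let $n=1$ and $s\geq6$, and fix $K$. The bracket (\ref{bracket}) is $\{p^a_k,p^b_l\}=(bk-al)p^{a+b-1}_{k+l}$. Put $c_j(r)=\Delta(p^{s-j}_{K-r},p^j_r)$. Then (\ref{cocycle}) reads
\begin{align}\label{c1d}
(bk-al)\,c_j(r)+(jl-br)\,c_a(k)+(ar-jk)\,c_b(l)=0
\end{align}
for $a,b,j\geq2$ with $a+b+j=s+1$, and $k+l+r=K$. Put $d=s-3\geq3$ and $c=c_2$.

We first show that $c$ is affine. Take $(a,b,j)=(2,2,d)$, with $k\neq l$ and $k+l=m$. Dividing (\ref{c1d}) by $d(l-k)$ gives
\begin{align}\label{chord}
\frac{c(k)+c(l)}2+\frac{Y_m}2\,\frac{c(l)-c(k)}{l-k}=\frac2d\,c_d(K-m),\qquad Y_m=\frac{4K}d-\beta m,\quad\beta=1+\frac4d .
\end{align}
The right-hand side depends only on $m$. Let $\delta_i=c(i+1)-2c(i)+c(i-1)$. Compare $(k,l)=(i-1,i+2)$ with $(i,i+1)$, and $(i-2,i+2)$ with $(i-1,i+1)$. This gives
\begin{align*}
3(\delta_i+\delta_{i+1})+Y_{2i+1}(\delta_{i+1}-\delta_i)&=0,\\
4(\delta_{i-1}+\delta_i+\delta_{i+1})+Y_{2i}(\delta_{i+1}-\delta_{i-1})&=0 .
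\end{align*}
Use the first equation at $i-1$ and at $i$, and the second at $i$. With $Y=Y_{2i}$, we obtain
\[
\begin{pmatrix}3-Y-\beta&3+Y+\beta&0\\0&3-Y+\beta&3+Y-\beta\\4-Y&4&4+Y\end{pmatrix}
\begin{pmatrix}\delta_{i-1}\\\delta_i\\\delta_{i+1}\end{pmatrix}=0 .
\]
The determinant is $12(3-\beta)(1+\beta)$ for every $Y$, and $1<\beta\leq7/3$. So all the $\delta_i$ vanish. (For $s=5$ we would have $\beta=3$. This is why one more moment is needed in one dimension.)

A coboundary contributes an arbitrary multiple of $2K-sk$ to $c(k)$. We may therefore assume that $c$ is a constant, say $2\gamma$. Then (\ref{chord}) gives $c_d=\gamma d$, and antisymmetry gives $c_3=-\gamma d$. Now take $(a,b,j)=(2,3,d-1)$ and $(k,l,r)=(2m,3m,K-5m)$ in (\ref{c1d}). The first coefficient is zero, and what remains is
\[
2\gamma(d+3)\big((d+4)m-K\big)=0\qquad\text{for all }m\in\Z .
\]
Hence $\gamma=0$, and $\Delta$ vanishes whenever one argument has degree two. Since $\g_j=\{\g_{j-1},\g_2\}$, equation (\ref{cocycle}) expresses the values with an argument of degree $j$ through those with an argument of degree $j-1$ or $2$. By induction on $j$, $\Delta=0$.
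\end{proof}

\end{appendices}

\end{document}
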